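# Random walk on random walks: arbitrary densities and the cost of slowdown in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a random walker on $\mathbb Z^d$ whose jumps depend on the number of particles at its position. The particles are independent simple symmetric random walks in equilibrium at density $\rho$. Blondel, Hilário, dos Santos, Sidoravicius and Teixeira proved limit theorems for large $\rho$ under a drift condition, with deviation bounds $\exp\{-c(\log t)^{3/2}\}$. For $d\ge2$ we assume only that the jumps are bounded. We show that, at every density, linear deviations from the velocity $v(\rho)$ have probability at most $e^{-ct/\log t}$ for $d=2$ and $e^{-ct}$ for $d\ge3$, and that the functional central limit theorem holds whenever $v(\rho)\neq0$. In the plane, with lazy particles, we prove a full large deviation principle at speed $t/\log t$. Its rate function is explicit in terms of the densities at which the velocity vanishes.

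## 1 Introduction

A walker driven by a conservative particle system may meet the same particles many times, and a fluctuation of the density may hold it back for very long. A basic example is the random walk on a Poisson system of independent random walks. On $\mathbb Z$, limit theorems were proved at high density in [9] and at low density in [3]. Monotonicity of nearest-neighbour walkers later gave access to almost the whole range of densities, see [10, 5, 6].

This monotonicity is lost in higher dimensions. Blondel, Hilário, dos Santos, Sidoravicius and Teixeira [2] treated every dimension, for large densities and for walkers having a drift on crowded sites. They obtained a law of large numbers, a functional central limit theorem and the deviation bound $\exp\{-c(\log t)^{3/2}\}$. Bethuelsen and Völlering [1] removed the conditions on the density and the drift in high dimensions, for kernels that only distinguish vacant from occupied sites. They proved a law of large numbers with exponential bounds for $d\ge5$ and a functional central limit theorem for $d\ge9$. They also pointed out that dimensions $d\le2$, where the particles are recurrent, call for other methods.

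Here we treat all densities and all kernels of finite range in every dimension $d\ge2$. Our main concern is the plane, where we determine the exact cost of slowing the walker down.

### 1.1 Definition of the model and main results

Place independent Poisson($\rho$) numbers of particles on the sites of $\mathbb Z^d$. Let them perform independent discrete-time simple symmetric random walks, lazy or not. We write $\sigma^2>0$ for the variance of one coordinate of a step, and $N(x,t)$ for the number of particles at $x$ at time $t$.

Let $\alpha(k,\cdot)$, $k\ge0$, be probability distributions on $\mathbb Z^d$. Given $N$, the walker starts at $X_0=0$ and moves from $x$ at time $t$ to $x+z$ with probability $\alpha(N(x,t),z)$. The joint law is denoted by $\mathbb P^\rho$. Of the three assumptions of [2] we keep only the first.

**Assumption (S):** The set $\mathcal S=\{x:\alpha(k,x)>0\text{ for some }k\}$ is finite.

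Let $|\cdot|$ be the Euclidean norm, and fix an integer $R\ge1$ with $|x|\le R$ on $\mathcal S$. Put
$$a_1(t)=\sqrt t,\qquad a_2(t)=t/\log t,\qquad a_d(t)=t\quad(d\ge3).$$

**Theorem 1.1.** *Let $d\ge2$ and assume (S). There is a continuous function $v:[0,\infty)\to\mathbb R^d$, with $v(0)=\sum_x\alpha(0,x)x$, such that the following holds for every $\rho>0$, where $v=v(\rho)$.*

*(i) (Law of large numbers) $X_t/t\to v$ almost surely under $\mathbb P^\rho$.*

*(ii) (Functional central limit theorem) If $v\ne0$, then under $\mathbb P^\rho$ the process $n^{-1/2}(X_{\lfloor nt\rfloor}-\lfloor nt\rfloor v)_{t\ge0}$ converges in law, in the Skorohod topology, to a Brownian motion with a deterministic covariance matrix.*

*(iii) (Large deviation bounds) For every $\varepsilon>0$ there is $c>0$ such that, for all $t\ge2$,*
$$\mathbb P^\rho(|X_t/t-v|>\varepsilon)\le c^{-1}e^{-c\,a_d(t)},\tag{1.1}$$
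$$\mathbb P^\rho\big(\operatorname{dist}(X_t/t,[0,v])>\varepsilon\big)\le c^{-1}e^{-ct},\tag{1.2}$$
*where $[0,v]$ is the segment joining $0$ to $v$.*

Thus only slowdown can have subexponential cost. In the plane we compute this cost. Let
$$\mathcal Z=\{\lambda\ge0:v(\lambda)=0\},\qquad \kappa(\rho)=2\pi\sigma^2\inf_{\lambda\in\mathcal Z}\big(\sqrt\lambda-\sqrt\rho\big)^2,$$
with $\inf\emptyset=\infty$. Since $\mathcal Z$ is closed, $\kappa(\rho)>0$ when $v(\rho)\ne0$.

**Theorem 1.2.** *Let $d=2$, let the particles be lazy and assume (S). For every $\rho>0$ with $v=v(\rho)\neq0$, the law of $X_t/t$ under $\mathbb P^\rho$ satisfies the large deviation principle at speed $t/\log t$ with rate function*
$$I(x)=\begin{cases}0,&x=v,\\ (1-\theta)\,\kappa(\rho),&x=\theta v,\ 0\le\theta<1,\\ \infty,&\text{otherwise.}\end{cases}$$

When $v(\rho)=0$, all linear deviations are exponentially unlikely by (1.2). The proof of (1.1) also gives the following in dimension one. We say that a sequence *decays rapidly* if it is $O(t^{-q})$ for every $q$.

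**Proposition 1.3.** *Let $d=1$, $\rho>0$ and assume (S). If $\mathbb P^\rho(|X_t/t-v|>\varepsilon)$ decays rapidly for some $v$ and all $\varepsilon>0$, then (1.1) holds. This is the case under the hypotheses of [2, Theorem 1.1].*

The orders $a_d(t)$ cannot be improved in general. Indeed, if $\alpha(0,0)=1$, the walker does not move while the origin is vacant, and this lasts until time $t$ with probability at least $e^{-Ca_d(t)}$. The set $\mathcal Z$ is non-empty whenever $\alpha(0,\cdot)$ is centred. By continuity, it is also non-empty if the kernels are symmetric about the first axis and $v\cdot e_1$ changes sign.

The speeds $a_d(t)$ and the expression $(\sqrt\lambda-\sqrt\rho)^2$ go back to Cox and Griffeath [7], who studied the occupation time of a fixed site. The role of the segment $[0,v]$ parallels Varadhan's result [16] for static environments.

We do not determine the fluctuations when $v(\rho)=0$. Nor do we compute the constant for non-lazy particles, which split into two independent parity classes.

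The paper is organized as follows. Section 2 sets up the model, and Section 3 controls the density around the walker on all scales. Section 4 proves Theorem 1.1(i) and (1.2), and Section 5 proves (ii). Section 6 contains the remaining upper bounds and Section 7 the lower bound. Two lemmas on a single particle are in Appendix A.

Positive constants $c,C$ may change from line to line. They may depend on fixed parameters, but not on times, nor on the scales $r,M,L$ unless this is indicated.

### 1.2 Proof ideas

If moving at a positive speed is not exponentially unlikely, then with positive probability the walker stays forever in a thin tube around a line of non-zero slope. The main difficulty is to show that it can also do so after a long past, which biases the environment. When $d\ge2$, a given particle is unlikely to meet a path in such a tube. We deduce that the escape probability, as a function of the particle configuration, has negative moments of high order. It then exceeds $t^{-1/2}$ at most times before $t$, and this suffices. The argument combines the idea of small revealment of Schramm and Steif [14] with the link between modified logarithmic Sobolev inequalities and reverse hypercontractivity found by Mossel, Oleszkiewicz and Sen [12].

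Once $v(\lambda)$ is available at all densities, we show that the walker moves with velocity $v(\lambda)$ wherever the local density is $\lambda$. In the plane, a cost of order $t/\log t$ does not allow it to travel through a density other than $\rho$, even along loops. We prove this by pairing forward and backward crossings into dipoles. The walker can therefore lose time only by resting at a density in $\mathcal Z$. For the lower bound we maintain such a density near the origin and confine the walker there at negligible extra cost.

## 2 Construction

Let $p_n$ be the $n$-step transition probabilities of a particle and $P$ its transition operator. We use the standard estimates (see [11, 8])
$$p_n(x)\le Cn^{-d/2}e^{-c|x|^2/n},\qquad p_{2n}(0)\ge cn^{-d/2}.\tag{2.1}$$
For lazy particles in $d=2$, put $\chi=2\pi\sigma^2$. Then $\max_xp_n(x)\sim1/(\chi n)$, and $p_n(x)\sim 1/(\chi n)$ when $|x|=o(\sqrt n)$. Moreover, $p_n(x)\ge cn^{-1}e^{-C|x|^2/n}$ for $|x|\le n/2$, and
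$$|p_n(x)-p_{n'}(x')|\le C(|x-x'|+n'-n)\,n^{-3/2}\qquad(n'\ge n).\tag{2.2}$$

As in [2], the environment is a Poisson process $\omega$ of two-sided trajectories $w$ with intensity $\rho\mu$. Here $\mu$ is the sum over $z\in\mathbb Z^d$ of the laws of the two-sided walk with $w_0=z$. It is invariant under space-time translations. We write $\omega(F)=\sum_{w\in\omega}F(w)$.

Independent uniform variables $U_y$, $y\in\mathbb Z^d\times\mathbb Z$, prescribe at each $y$ a step of law $\alpha(N(y),\cdot)$. This defines a space-time path $Y^y$ from every $y$, and $Y_n=(X_n,n)$ is the one from the origin. If $A$ is an event about $Y$, then $A^y$ is the same event for $Y^y-y$. We put $X_n=0$ for $n<0$ and abbreviate $\mathbb P=\mathbb P^\rho$.

We need two filtrations. The first, $\mathcal F_s$, contains all trajectories and uniform variables up to time $s$. In particular $X_{s+1}$ is $\mathcal F_s$-measurable.

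For the second, say that $w$ is *met* at time $i\ge0$ if $w_i=X_i$, and call it *old* at time $n$ if it was met before $n$. Let $\mathcal H_n$ be generated by $Y_0,\dots,Y_n$ and the old trajectories up to time $n-1$. Decomposing over the finitely many possible paths shows that, given $\mathcal H_n$, the following are independent:

- the futures of the old particles, which are random walks;
- the other trajectories, which form a Poisson process with intensity $\rho\mu$ restricted to those avoiding $Y_0,\dots,Y_{n-1}$;
- the uniform variables at times $\ge n$.

In particular, the numbers of particles first met at times $0,1,\dots$ are dominated by i.i.d. Poisson($\rho$) variables.

**Lemma 2.1.** *Let $(\mathcal G_s)$ be a filtration, $b\in\mathbb N$, and $A_s\in\mathcal G_{s+b}$ with $\mathbb P(A_s\mid\mathcal G_s)\le q$. For $\varepsilon\in(0,1]$, the probability that at least $\varepsilon t$ of $A_0,\dots,A_{t-1}$ occur is at most $b\,(6q/\varepsilon)^{\lceil\varepsilon t/b\rceil}$.*

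*Proof.* Some residue class modulo $b$ must contain $k=\lceil\varepsilon t/b\rceil$ occurrences. A class has $m\le2k/\varepsilon$ elements, so this has probability at most $\binom mkq^k\le(6q/\varepsilon)^k$. ∎

## 3 Renormalization

In this section $d\ge1$, scales $r$ are powers of two, and constants do not depend on $\rho$.

### 3.1 Predicted densities

For $m<n$ define
$$D_m(x,n)=\mathbb E[N(x,n)\mid\mathcal F_m]=\sum_zp_{n-m}(x-z)N(z,m).$$
As $m\to-\infty$ this is a backward martingale whose variance tends to zero, so it converges almost surely to $\rho$.

**Definition 3.1.** A time $s$ is *$r$-stable* if
$$\big|\sqrt{D_m(x,n)}-\sqrt{D_{s-4r}(x,n)}\big|\le r^{-1/8}$$
whenever $s-4r\le m\le s\le n\le s+4r$, $n-m\ge r$ and $|x-X_s|\le r^2$. It is *$r$-regular* if it is $r'$-stable for all scales $r'\ge r$.

Suppose that $s$ is $r$-regular. Summing over scales, starting from the $r'$ with $r'\le n-m<2r'$, gives
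$$\big|\sqrt{D_m(x,n)}-\sqrt\rho\big|\le Cr^{-1/8}\quad\text{if } m\le s\le n,\ \ n-m\ge r,\ \ |x-X_s|\le\tfrac14(n-m)^2.\tag{3.1}$$

**Proposition 3.2.** *For $r$ large, a given time fails to be $r$-regular with probability at most $\exp\{-cr^{d/2-1/4}\}$. Moreover,*
$$\mathbb P\big(\text{at least }r^{-1/8}t\text{ times in }[0,t)\text{ are not }r\text{-stable}\big)\le\exp\big\{-cr^{d/2-1/4}\max(1,tr^{-9/8})\big\}.\tag{3.2}$$
*If $d\ge2$, at most $Cr^{-1/8}t$ times in $[0,t)$ are not $r$-regular, except with probability $Ce^{-ct^{2/3}}$. All this remains true if $X$ is replaced by any adapted path with steps bounded by $R$.*

*Proof.* Given $\mathcal F_{s-4r}$, the variable $D_m(x,n)$ in Definition 3.1 is a sum of independent terms in $[0,Cr^{-d/2}]$, with mean $D_{s-4r}(x,n)$. We use Chernoff's bound and the inequality $a\log(a/b)-a+b\ge(\sqrt a-\sqrt b)^2$. They show that the required estimate fails with conditional probability at most $2\exp\{-cr^{d/2-1/4}\}$. Since $|X_s-X_{s-4r}|\le4Rr$, only $Cr^{2d+2}$ triples $(m,n,x)$ need to be considered.

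This proves the first claim, and Lemma 2.1 gives (3.2). For $d\ge2$ the exponent in (3.2) is at least $c\max(r^{3/4},t^{2/3})$, and we sum over scales. ∎

### 3.2 Comparison with equilibrium

Given $M$, let $r$ be the scale with $M^{10d}\le r<2M^{10d}$. Call $(x,s)$ *$(\lambda,M)$-typical* if
$$\big|\sqrt{D_{s-r}(x',s)}-\sqrt\lambda\big|\le r^{-1/10}\qquad\text{for all }|x'-x|\le(R+1)M.$$

**Lemma 3.3.** *Fix $\lambda\ge0$. Let $A$ depend on the first $M$ steps of the walker, and put*
$$q=\mathbb P\big(Y_s\text{ is }(\lambda,M)\text{-typical},\ A^{Y_s}\mid\mathcal F_{s-r}\big).$$
*For $M$ large the following holds.*

*(a) If $\lambda>0$, then $q\le Cr^d\,\mathbb P^\lambda(A)^{1/2}$.*

*(b) If $\lambda=0$, $d\ge2$ and $A=\{|X_M-Mv(0)|>\varepsilon M\}$, then $q\le1/r$.*

*Proof.* Given $\mathcal F_{s-r}$ there are at most $Cr^d$ possible values of $X_s$. Fix one, $x$, with $(x,s)$ typical. Only the particles lying at time $s$ in $\Lambda=\{x':|x'-x|\le(R+1)M\}$ matter, and $|\Lambda|\le Cr^{1/10}$. Write $D(z)=D_{s-r}(z,s)$.

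(a) Particle $i$ lands in $\Lambda$ with probability $q_i\le C|\Lambda|r^{-d/2}\le r^{-1/10}$. We sum over the particles that land, allow repetitions in the sum, and use $\prod_i(1-q_i)\le\exp\{-\sum_\Lambda D\}$. This gives
$$\mathbb P\big(N(\cdot,s)=k\text{ on }\Lambda\mid\mathcal F_{s-r}\big)\le\prod_{z\in\Lambda}\frac{e^{-D(z)}}{k_z!}\Big(\frac{D(z)}{1-r^{-1/10}}\Big)^{k_z}.$$
The density with respect to the product Poisson($\lambda$) law is thus at most $C(1+Cr^{-1/10})^{\sum k_z}$. This is bounded in $L^2$, and the Cauchy–Schwarz inequality concludes.

(b) With $n_0=10(d+2)$, the probability that $\Lambda$ receives more than $n_0$ particles is at most $(\sum_\Lambda D)^{n_0}\le Cr^{-d-2}$. It remains to show that, in a system of at most $n_0$ particles, $A$ has probability at most $Ce^{-cM}$, uniformly in their initial positions.

Take first a single particle, and a unit vector $e\perp v(0)$. Between meetings, the $e$-coordinate of its position relative to the walker is a centred random walk with bounded steps. After a meeting, this coordinate becomes non-zero with positive probability. By Wald's identity the time between meetings has infinite mean. Hence the expected number of meetings in $K$ steps is $o(K)$.

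With $n_0$ particles, an interval of $K$ steps involves only one of them unless two start within distance $2(R+1)K$. By (2.1), such starting times have vanishing expected frequency. So for each $\varepsilon'>0$ there is $M_0$ such that the expected number of meetings in $M_0$ steps is at most $\varepsilon'M_0$, from any initial state. By the Markov property and Azuma's inequality, more than $2\varepsilon'M$ meetings in $M$ steps are exponentially unlikely. All other steps have mean $v(0)$, and a second application of Azuma's inequality finishes the proof. ∎

## 4 Ballisticity

In this section and the next, $d\ge2$.

**Theorem 4.1.** *For every $\rho>0$ there is $v=v(\rho)$ such that $\mathbb P(|X_t/t-v|>\varepsilon)$ decays rapidly for every $\varepsilon>0$. Moreover, (1.2) holds.*

This implies Theorem 1.1(i). Consider the tube
$$\mathcal T(u,\varepsilon,K)=\{(x,n):n\ge0,\ |x-nu|\le\varepsilon n+K\},$$
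and let $T_t$ be the event that $Y_0,\dots,Y_t$ lie in it. Call $(u,\varepsilon)$ *attainable* if $\mathbb P(T_\infty)>0$ for some $K$. The theorem rests on two propositions.

**Proposition 4.2.** *For all $a,q>0$ there is $\varepsilon_0>0$ with the following property. If $\varepsilon\le\varepsilon_0$, $|u|\ge a$ and $(u,\varepsilon)$ is attainable, then $\mathbb P(|X_t-tu|>2\varepsilon t)=O(t^{-q})$.*

**Proposition 4.3.** *Let $e$ be a unit vector and $0<a<a'$. Suppose that $\limsup_t t^{-1}\log\mathbb P(X_t\cdot e\ge a't)=0$. Then for every $\varepsilon>0$ there is $u$ with $u\cdot e\ge a$ such that $(u,\varepsilon)$ is attainable.*

*Proof of Theorem 4.1.* If no pair $(e,a')$ satisfies the hypothesis of Proposition 4.3, take $v=0$. Otherwise fix such a pair and $a\in(0,a')$. For small $\varepsilon$ we obtain $u_\varepsilon$ with $u_\varepsilon\cdot e\ge a$ and
$$\mathbb P(|X_t-tu_\varepsilon|>2\varepsilon t)=O(t^{-q(\varepsilon)}),\qquad q(\varepsilon)\to\infty\ \text{ as }\varepsilon\to0.$$
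Hence $|u_\varepsilon-u_{\varepsilon'}|\le2\varepsilon+2\varepsilon'$, and $v=\lim u_\varepsilon$ has the first property.

The same argument shows that $v\cdot e\ge a'$ for every such pair. So $\mathbb P(X_t\cdot e\ge a't)$ decays exponentially whenever $a'>\max(0,v\cdot e)$. Finitely many of these half-spaces cover $\{|x|\le R:\operatorname{dist}(x,[0,v])\ge\varepsilon\}$, which gives (1.2). ∎

### 4.1 Steering the walker

In the absence of ellipticity, we steer the walker by keeping particles out of its way. Let $r$ be a large scale and $C_0$ the constant of Lemma A.1.

Given a configuration $\eta$ at time $-r$, define a law $\mathbf P_\eta$ as follows. The particles move independently. Those starting within distance $(R+1)r$ of the origin are conditioned on $|w_0-w_{-r}|\le r/(2C_0)$, an event of probability at least $1-e^{-cr}$. The walker starts at $(0,0)$.

Let $\tilde p(z,y)$ be the probability that a particle from $z$ visits $y=(x,n)$, where $n\ge0$. Then $\tilde p(z,y)\le2p_{r+n}(x-z)$. Call $\eta$ *dense* if
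$$\sum_z\eta(z)\,\tilde p(z,(x,n))\ge\rho/4\qquad\text{for all }n\ge0,\ |x|\le R(n+1)+1.$$

Colour the trajectories of $\omega$ red or blue by fair coins, and include the colours in $\mathcal F_s$. Call $s$ *ready* if it is $r$-regular for each colour. Fix $x_\circ$ with $\alpha(0,x_\circ)>0$, and put
$$x_s=X_{s+1}+(r-1)x_\circ,\qquad y_s=(x_s,s+r),\qquad\eta_s=N(x_s+\cdot,s).$$

**Lemma 4.4.** *For $r$ large there is $c_r>0$ such that, whenever $s\ge0$ is ready, the red part of $\eta_s$ is dense and*
$$\mathbb P(Y_{s+r}=y_s,\ A^{y_s}\mid\mathcal F_s)\ge c_r\,\mathbf P_{\eta_s}(A)$$
*for every event $A$ about the path of the walker.*

*Proof.* By (3.1), $N(x,s)p_r(0)\le D_s(x,s+r)\le2\rho$ for $|x-x_s|\le(R+1)r$. So at most $Cr^{3d/2}$ particles are conditioned. The conditioning lowers the red predicted densities, which are at least $\rho/3$, by at most $Cr^{3d/2}e^{-cr}$. Hence the red part is dense.

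Only conditioned particles can visit the points $(X_{s+1}+(i-1)x_\circ,s+i)$, $0<i<r$. By Lemma A.1, each of them reaches any of its permitted positions at time $s+r$, while avoiding these points, with probability at least $c^r$. If they all avoid these points, the walker arrives at $y_s$ with probability at least $\alpha(0,x_\circ)^r$. Now apply the Markov property at time $s+r$. ∎

We note two consequences. First, the same reasoning for the constant path shows that a Poisson($\rho/2$) configuration is dense with probability tending to one as $r\to\infty$.

Second, at a ready time the number of particles able to visit $(0,0)$ under $\mathbf P_{\eta_s}$ lies between $cr^{d/2}$ and $Cr^{3d/2}$, and each of them may also miss it. So for fixed $k$ and a fixed large $r$, the probability $\mathbf P_{\eta_s}(N(0,0)=k)$ is bounded below. Therefore
$$\liminf_{n\to\infty}\mathbb P(X_{n+1}-X_n=x)>0\qquad\text{for every }x\in\mathcal S.\tag{4.1}$$

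### 4.2 Negative moments of the escape probability

**Lemma 4.5.** *For all $a>0$ and $\beta\ge1$ there is $\varepsilon_0>0$ with the following property. Let $(u,\varepsilon)$ be attainable, with $|u|\ge a$ and $\varepsilon\le\varepsilon_0$. If $K$ and then $r$ are large, and $\eta',\eta''$ are independent Poisson($\rho/2$) configurations, then*
$$\sup_t\ \mathbb E\big[\mathbf 1_{\{\eta'\text{ dense}\}}\,\mathbf P_{\eta'+\eta''}(T_t)^{-\beta}\big]<\infty.$$

*Proof.* Put $\theta=1/(128\beta)$.

*Step 1: a smaller event.* Stop the walker at $\tau$, the minimum of $t$ and its exit time from the tube. In this proof, only meetings before $\tau$ count.

The walker lives in the cone $\{(x,n):n\ge0,\,|x|\le Rn\}$, which a particle cannot leave. The *gate* of a met trajectory $w$ is $(w_n,n)$, where $n$ is its last non-negative time outside the cone, or $n=0$ if there is none. A particle cannot be met before its gate. The *report* $\xi$ consists of the stopped path and the unlabelled pieces of the met trajectories from their gates to time $\tau$.

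Let $B$ be the event, determined by $\xi$, that $T_t$ occurs and that:

- for $0\le i\le j<t$, at most $\rho(j-i)+\varepsilon j+K$ particles are first met during $[i,j]$;
- a particle first met at time $i$ has a gate $(x,n)$ with $|x-X_i|\le\varepsilon i+K$.

Under $\mathbb P$, these two conditions hold at all times with probability tending to one as $K\to\infty$. For the first, use the strong law for the dominating Poisson variables. For the second, sum a Gaussian bound over the trajectories in the cone at time $i$. Thus we may fix $K\ge1$ and $p_*>0$ with $\mathbb P(B)\ge2p_*$ for all $t$.

Let $\pi_z$ be the probability that an independent particle from $z$, moving as under $\mathbf P_\eta$, would meet the stopped path. We claim that, for $\varepsilon_0$ small and $r$ large,
$$\sup_z\pi_z\le\theta/4\ \text{ always},\qquad\sup_z\sum_{\text{gates }y}\tilde p(z,y)\le\rho\theta/32\ \text{ on }B,\tag{4.2}$$
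where gates are counted with multiplicity.

Both quantities are at most $2\sum p_{r+n}(x-z)$, summed over points $(x,n)$ that are each attached to a time $i\ge n$ with $|x-iu|\le2\varepsilon i+2K$. At most $(\rho+1)(j-i)+\varepsilon j+K$ points are attached to $[i,j]$. Since $|x|\le R(n+1)+1$ and $|u|\ge a$, we have $r+n\ge c(r+i)$ for large $r$, with $c=c(a,R)$.

The times $i$ with $|z-iu|\le3\varepsilon i+2K$ form an interval $[i_1,i_2]$ with $a(i_2-i_1)\le6\varepsilon i_2+4K$. By (2.1) and $d\ge2$, they contribute at most
$$C\,\frac{\varepsilon i_2+K}{r+i_1}\le C\varepsilon+CK/r.$$
A point attached to any other $i$ contributes at most $C(r+i)^{-1}\exp\{-c\varepsilon^2i^2/(r+i)\}$, which decreases in $i$. By summation by parts, these points contribute at most
$$\frac{CK}r+C\sum_{i\ge0}\frac1{r+i}\,e^{-c\varepsilon^2i^2/(r+i)},$$
and this tends to zero as $r\to\infty$. Here $c$ and $C$ do not depend on $\varepsilon$ or $K$, so (4.2) follows.

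*Step 2: no particle is indispensable.* Let $\eta=\sum_j\delta_{z_j}$ be dense. We claim that
$$\mathbf P_\eta(j\text{ is met}\mid\xi)\le\theta/2\quad\text{on }B.\tag{4.3}$$
Fix a report in $B$, with gates $y_1,\dots,y_k$. Put $b_{jl}=\tilde p(z_j,y_l)/(1-\pi_{z_j})$. For $A\subset\{1,\dots,k\}$ let
$$W_A=\sum_{\iota}\prod_{l\in A}b_{\iota(l)l},$$
where $\iota$ ranges over the injections of $A$ into the set of particles. Let $Q_A$ be the law on injections with these weights. Given the report, and a uniform ordering of any identical pieces, the assignment of particles to pieces has law $Q_{\{1,\dots,k\}}$.

We show by induction on $|A|$ that $W_A>0$ and $Q_A(j\text{ is used})\le\theta/2$ for all $j$. For $l\in A$, the induction hypothesis and density give
$$W_A=W_{A\setminus l}\sum_jb_{jl}\,Q_{A\setminus l}(j\text{ is unused})\ge\frac\rho8\,W_{A\setminus l}.$$
Hence $Q_A(\iota(l)=j)\le b_{jl}W_{A\setminus l}/W_A\le16\,\tilde p(z_j,y_l)/\rho$. Summing over $l$ and using (4.2) completes the induction. This proves (4.3), and also that $h(\eta):=\mathbf P_\eta(B)$ is positive.

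*Step 3: gradient bounds.* Put $Z_j=\mathbf 1_{\{j\text{ is not met}\}}/(1-\pi_{z_j})$. All but finitely many $Z_j$ are identically one. Deleting particles that are not met does not change the report. Therefore, for every set $J$ of particles and every function $f$,
$$\mathbf E_\eta\Big[f(\xi)\prod_{j\in J}Z_j\Big]=\mathbf E_{\eta-\sum_J\delta_{z_j}}[f(\xi)].$$
It follows that $\mathbf E_\eta\prod_j(1+c_j(Z_j-1))=1$ for all real $c_j$, and that
$$d_j:=\frac{h(\eta-\delta_{z_j})}{h(\eta)}-1=\mathbf E_\eta[Z_j-1\mid B].$$
By (4.2) and (4.3), $|Z_j-1|\le1$ and $\mathbf E_\eta[\,|Z_j-1|\mid B]\le\theta$. Take $c_j=d_j/(2\theta)\in[-\frac12,\frac12]$. Jensen's inequality given $B$, and $\log(1+x)\ge x-x^2$ for $x\ge-\frac12$, yield
$$1\ge h(\eta)\exp\Big\{\sum_j(c_jd_j-\theta c_j^2)\Big\}=h(\eta)\exp\Big\{\sum_jd_j^2/(4\theta)\Big\}.$$
So $F=-\log h$ satisfies, for dense $\eta$,
$$|F(\eta)-F(\eta-\delta_{z_j})|\le2\theta,\qquad\sum_j\big(F(\eta)-F(\eta-\delta_{z_j})\big)^2\le16\theta F(\eta).\tag{4.4}$$

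*Step 4: conclusion.* Wu's inequality [17] states that, for a Poisson configuration $\zeta$ with intensity $\nu$,
$$\operatorname{Ent}(e^G)\le\mathbb E\sum_z\nu(z)\,e^{G(\zeta)}\psi\big(G(\zeta+\delta_z)-G(\zeta)\big),\qquad\psi(x)=xe^x-e^x+1.$$
Fix a dense $\eta'$ and apply it to $G=bF(\eta'+\cdot)$ with $|b|\le4\beta$. This is a Lipschitz function of finitely many coordinates. We use $\psi(x)\le x^2e^x$ for $|x|\le1$, then Mecke's formula, then (4.4). Writing $\mathbb E''$ for the expectation over $\eta''$, we get
$$\operatorname{Ent}(e^{bF})\le16\theta b^2\,\mathbb E''[Fe^{bF}].$$
As in Herbst's argument, $\Psi(b)=\log\mathbb E''e^{bF}$ then satisfies $(\Psi/b)'\le16\theta\Psi'$. Integrating from $-1$ to $b\in(0,4\beta]$ gives $\Psi(b)/(2b)\le-2\Psi(-1)$, that is,
$$\mathbb E''h^{-b}\le(\mathbb E''h)^{-4b}.\tag{4.5}$$
The same holds with the roles of $\eta'$ and $\eta''$ exchanged.

The conditioning in $\mathbf P_\eta$ changes averaged probabilities by at most $Cr^de^{-cr}$. So for large $r$, the event $E=\{\eta''\text{ is dense},\ \mathbb E'h\ge p_*/2\}$ has probability at least $p_*$. By (4.5), Jensen's inequality and (4.5) again,
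$$\mathbb E\big[\mathbf 1_{\{\eta'\text{ dense}\}}h^{-\beta}\big]\le\mathbb E'\big[(\mathbb E''h)^{-4\beta}\big]\le p_*^{-4\beta}\,\mathbb E''\big[\mathbb E'h^{-4\beta}\mid E\big]\le p_*^{-4\beta}(p_*/2)^{-16\beta}.$$
Since $B\subset T_t$, the lemma follows. ∎

*Proof of Proposition 4.2.* Take $\beta=2(q+d+1)$. Call $s$ *favourable* if it is ready and $\mathbf P_{\eta_s}(T_t)\ge t^{-1/2}$. Apply Lemma 4.5, Markov's inequality and a union bound over the $O(t^{d+1})$ possible pairs $(x_s,s)$. With probability $1-O(t^{-q})$, all ready times before $t$ are then favourable. By Proposition 3.2 we may therefore assume that at most $Cr^{-1/8}t$ times before $t$ are unfavourable.

Begin a trial at the first favourable time $s$. End it at the first $n\ge s+r$ with $Y_n-Y_{s+r}\notin\mathcal T(u,\varepsilon,K)$. Begin the next trial at the first favourable time from $n$ on, and so forth. By Lemma 4.4, each trial lasts beyond time $t$ with conditional probability at least $c_rt^{-1/2}$. So there are at most $t^{2/3}$ trials, up to a rapidly decaying probability. In that case
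$$|X_t-tu|\le\varepsilon t+C(r+K)t^{2/3}+Cr^{-1/8}t,$$
which is at most $2\varepsilon t$ if $r$ and then $t$ are large. ∎

### 4.3 Records

Fix a unit vector $e$ and $a>0$, and put $\ell(x,n)=x\cdot e-an$. Call $n$ a *record* if $\ell(Y_i)<\ell(Y_n)$ for $0\le i<n$. If $X_t\cdot e\ge a't$, there are at least $(a'-a)t/R$ records up to time $t$.

Choose $c_0>0$ so small that a particle $S$ started at the origin satisfies
$$\mathbb E\exp\{c_0S_n\cdot e\}\le e^{c_0an/4}.\tag{4.6}$$
Call a record $n$ *$K$-good* if $\sum_{w\text{ old}}\exp\{c_0(w_{n-1}-X_n)\cdot e\}\le K$. This event belongs to $\mathcal H_n$.

**Lemma 4.6.** *For every $\delta>0$ there is $K$ such that, except with probability $e^{-ct}$, at most $\delta t$ records up to time $t$ fail to be $K$-good.*

*Proof.* Let
$$\zeta_i=\sum_{w\text{ first met at }i}\ \sup_{j\ge0}\exp\big\{c_0\big((w_{i+j}-w_i)\cdot e-aj/2\big)\big\}.$$
Given the path up to time $i$ and the entire trajectories met earlier, $\zeta_i$ has mean at most $C$, by (4.6).

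At a record $n$, the sum defining goodness is at most $\sum_{i<n}\zeta_ie^{-c_0a(n-i)/2}$. If it exceeds $K$, then $\zeta_i>cKe^{c_0a(n-i)/4}$ for some $i<n$. So the number of bad records is at most $C\sum_{i<t}\log^+(\zeta_i/cK)$. The exponential of each summand has conditional mean at most $1+C/K$, and Chebyshev's inequality concludes. ∎

*Proof of Proposition 4.3.* We may assume $\varepsilon<a/2$. Work along a sequence of $t$ with $\mathbb P(X_t\cdot e\ge a't)=e^{-o(t)}$, and let $Q_t$ be $\mathbb P$ conditioned on this event. By Lemma 4.6 there is $K_0$ such that, with $Q_t$-probability tending to one, at least $ct$ times before $t$ are $K_0$-good records.

Under $Q_t$, shift the sequence of steps and of indicators of good records by a uniform time in $[0,t)$. Along a subsequence this converges in law to a stationary two-sided sequence, in which time $0$ is marked as a good record with positive probability. By the ergodic theorem, the forward and backward averages of the steps have a common limit $V$. When $0$ is marked, the backward averages show that $V\cdot e\ge a$.

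Hence there are $u$ with $u\cdot e\ge a$, $K$ and $\delta>0$ such that, with probability at least $\delta$, time $0$ is marked and the forward path stays in $\mathcal T=\mathcal T(u,\varepsilon,K)$.

Fix $M$, and let $A_n$ be the event that $n$ is a $K_0$-good record and $T_M^{Y_n}$ occurs. Along the subsequence, at least $\delta t/2$ of the $A_n$, $n<t$, occur with $Q_t$-probability at least $\delta/3$, and so with $\mathbb P$-probability $e^{-o(t)}$. By Lemma 2.1, we cannot have $\mathbb P(A_n\mid\mathcal H_n)\le\delta/24$ almost surely for all $n$. Fix a history for which this conditional probability exceeds $\delta/24$, and translate $Y_n$ to the origin.

Replace the old trajectories by an independent Poisson process with intensity $\rho\mu$ restricted to the trajectories visiting the past path. The new environment has law $\mathbb P$. The tube lies in $\{(x,j):x\cdot e\ge aj/2-K\}$, and the past path has $e$-coordinate below $-ai$ at time $-i$. By (4.6) and goodness, the probability that a removed or an added particle visits the tube at some time $\ge n_0$ is at most $Ce^{-cn_0}$. Choose $n_0$, independently of $M$, so that this is below $\delta/48$.

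Thus, with $\mathbb P$-probability at least $\delta/48$, the walker from some $(x,n_0)$ with $|x|\le Rn_0$ stays in $\mathcal T$ until time $M$. Let $M\to\infty$ and use translation invariance. ∎

## 5 Regeneration: proof of Theorem 1.1(ii)

We use regeneration times of the type introduced in [15] and adapted to this model in [9, 2]. Their tails need a new argument, as we have neither ellipticity nor a high density. Take $e=v/|v|$ and $a=|v|/2$ in Section 4.3, and put
$$C^+(y)=y+\{(x,n):n\ge0,\ \ell(x,n)\ge0,\ |x|\le Rn\},$$
$$C^-(y)=y+\{(x,n):n<0,\ \ell(x,n)<0\}.$$
Let $W^\times_y$ be the set of trajectories visiting both cones. By (4.6), $\mu(W^\times_y)<\infty$. Moreover, the trajectories in $W_y^\times$ that visit $C^+(y)$ more than $M$ steps after the time of $y$ have mass at most $Ce^{-cM}$.

Let $\mathcal R_y$ be the event that $\omega(W^\times_y)=0$ and $Y^y$ stays in $C^+(y)$. A *regeneration time* is a record $n\ge1$ at which $\mathcal R_{Y_n}$ occurs. Let $\tau$ be the first one.

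**Lemma 5.1.** *We have $\mathbb P(\mathcal R_0)>0$. For every $K$ there are $m$ and $c>0$ such that, if $n$ is a $K$-good record, then $n+m$ is a regeneration time with probability at least $c$ given $\mathcal H_n$.*

*Proof.* Since $v$ lies in the convex hull of $\mathcal S$, there are $x_\bullet,k_\bullet$ with $x_\bullet\cdot e\ge2a$ and $\alpha(k_\bullet,x_\bullet)>0$. For odd $m$ let
$$\Gamma=\{(ix_\bullet,i):0\le i<m\},\qquad y_*=(mx_\bullet,m).$$

Call a trajectory through $(ix_\bullet,i)\in\Gamma$ *transversal* if $\ell(w_j,j)$ is larger than $\ell(ix_\bullet,i)$ for $j<i$ and smaller for $j>i$. Such trajectories have positive mass. They visit $\Gamma$ once and avoid both $C^-(0)$ and $C^+(y_*)$.

We claim that, for $m$ large in terms of $K$, particles started at points $(z_j,-1)$ with $\sum_je^{c_0z_j\cdot e}\le K$ all avoid $\Gamma\cup C^+(y_*)$ with probability at least $c(K,m)>0$.

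By Lemma A.1, particle $j$ avoids $\Gamma$ and is back at $z_j$ at time $m$ with probability at least $c^{m+1}$. By (4.6), it then hits $C^+(y_*)$ with probability at most $CKe^{-2c_0am}\le1/2$. So each avoidance probability is bounded below. By (4.6) again, the hitting probabilities sum to at most $CK$, and the claim follows. In the same way, backward walks from points $(z_j,m)$ with $\sum_je^{-c_0(z_j-mx_\bullet)\cdot e}\le K$ all avoid $\Gamma\cup C^-(0)$ with probability at least $c(K,m)$.

We now show that $\mathbb P(\mathcal R_0)>0$. Since $\ell(Y_n)\to\infty$, this sequence attains its minimum. By translation invariance, $Y^{y_*}$ therefore stays in $C^+(y_*)$ with positive probability. The sum of $e^{-c_0(w_m-mx_\bullet)\cdot e}$ over the trajectories visiting $C^+(y_*)$ has finite mean. We may thus also require this sum to be at most some $K$ that does not depend on $m$.

Given these trajectories from time $m$ on, their pasts are independent walks. They all avoid $\Gamma\cup C^-(0)$ with positive probability. Among the remaining trajectories, those visiting $\Gamma$ or lying in $W^\times_0$ have finite mass. With positive probability they consist of exactly $k_\bullet$ transversal trajectories through each point of $\Gamma$. If the walker then follows $\Gamma$ to $y_*$, the event $\mathcal R_0$ occurs.

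For the second statement, translate $Y_n$ to the origin and require that:

- the old particles avoid $\Gamma\cup C^+(y_*)$;
- the other trajectories that visit $\Gamma$ or lie in $W^\times_{y_*}$ are exactly $k_\bullet$ transversal ones through each point of $\Gamma$;
- the uniform variables on $\Gamma$ prescribe the step $x_\bullet$ for occupation number $k_\bullet$;
- the walker from $y_*$, driven by the trajectories that visit $C^+(y_*)$ but not $C^-(y_*)$, stays in $C^+(y_*)$.

These events are independent given $\mathcal H_n$. The past path lies in $C^-(0)\subset C^-(y_*)$, so their probabilities are bounded below, the last one by $\mathbb P(\mathcal R_0)$. Together they make $n+m$ a regeneration time. ∎

**Proposition 5.2.** *$\mathbb P(\tau>t)$ decays rapidly.*

*Proof.* Let $M=\lfloor\sqrt t\rfloor$. By Theorem 4.1, Lemma 4.6 and union bounds over starting points, the following hold for a suitable $K$, up to a rapidly decaying probability:

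1. there are at least $ct$ records before $t$ that are $K$-good;
2. $\ell(Y_{n+j})\ge\ell(Y_n)$ for all $n\le2t$ and $j\ge M/2$;
3. for $n\le2t$, no trajectory of $\omega$ in $W^\times_{Y_n}$ visits $C^+(Y_n)$ after time $n+M/2$.

Choose good records $n_1<n_2<\dots\le t$ greedily, at least $M$ apart, and put $y_j=Y_{n_j+m}$. Call $j$ *promising* if the following three conditions hold: $n_j+m$ is a record; the walker stays in $C^+(y_j)$ from then until $n_j+M$; and no particle that is old at time $n_j+M$ has visited both cones at $y_j$ before that time.

This event lies in $\mathcal H_{n_j+M}$. By Lemma 5.1 it has probability at least $c$ given $\mathcal H_{n_j}$. So we may assume that at least $c\sqrt t$ indices are promising.

Let $\hat W_j$ consist of the trajectories in $W^\times_{y_j}$ that do not visit $C^+(y_j)$ after time $n_j+m+M/2$. Under 2 and 3, a promising $j$ gives a regeneration time unless $\hat W_j$ contains a particle that is not met before time $2t$.

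For promising $i<j$ we have $C^+(y_j)\subset C^+(y_i)$, so $\hat W_i$ and $\hat W_j$ are disjoint. Given $\mathcal H_{2t}$, these sets are therefore free of unmet particles independently, each with probability at least $e^{-\rho\mu(W_0^\times)}$. Hence $\tau\le2t$, up to a further probability $e^{-c\sqrt t}$. ∎

*Proof of Theorem 1.1(ii).* Suppose that $n$ is a record, that $Y_n=y$ and that $\mathcal R_y$ occurs. The path and the regeneration times before $n$ are determined by the trajectories visiting $C^-(y)$ but not $C^+(y)$, and by the uniform variables before time $n$. Those after $n$ are determined by the trajectories visiting $C^+(y)$ but not $C^-(y)$, and by the remaining uniform variables. These two families are independent of each other and of $\omega(W^\times_y)$.

Summing over $y$, we find that the pieces of the path between consecutive regeneration times are i.i.d., with the law of $(Y_i)_{i\le\tau}$ under $\mathbb P(\cdot\mid\mathcal R_0)$. By Lemma 5.1 and Proposition 5.2, $\tau$ has all moments under this law and under $\mathbb P$. Donsker's theorem and a time change, as in [9, Section 4.3], give (ii) with covariance
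$$\Sigma=\frac{\mathbb E[(X_\tau-\tau v)(X_\tau-\tau v)^{\mathsf T}\mid\mathcal R_0]}{\mathbb E[\tau\mid\mathcal R_0]}.\qquad∎$$

## 6 Upper bounds

### 6.1 Blocks: end of the proof of Theorem 1.1

Here $d\ge1$. Let $L$ be the least power of two above $t^{0.55}$ if $d=1$, and above $\log^2t$ if $d=2$. If $d\ge3$, let $L$ be a large fixed power of two, chosen after all other parameters.

Split time into $n=\lfloor t/L\rfloor$ blocks. For $0\le j<n$ put $\Delta_j=X_{(j+1)L}-X_{jL}$ and
$$\mathcal B_j=\{(x,s):jL\le s<(j+1)L,\ |x-X_{jL}|\le2RL\}.$$
For $s$ in block $j$ write $\bar D(x,s)=D_{(j-1)L}(x,s)$.

Our union bounds will run over the positions $X_{jL}$ and over at most two weighted points in each $\mathcal B_j$, with integer weights of size at most $2RL$. There are at most $e^{Cn\log L}$ choices. Note that $n\log L=o(a_d(t))$ for $d\le2$, while for $d\ge3$ it is an arbitrarily small multiple of $t$.

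**Lemma 6.1.** *Let $d\ge2$ and $\lambda\ge0$, or let $d=1$ and let $\lambda$ be a density as in Proposition 1.3. For every $\varepsilon>0$ there are arbitrarily small $\delta>0$ such that, for every $\rho$ and large $t$, at most $\varepsilon\delta n$ blocks satisfy both*
$$\sup_{\mathcal B_j}\big|\sqrt{\bar D}-\sqrt\lambda\big|\le2\delta\qquad\text{and}\qquad|\Delta_j-Lv(\lambda)|>\varepsilon L,$$
*except with $\mathbb P^\rho$-probability $C(\log L)\exp\{-ct\min(1,L^{d/2-11/8})\}$.*

For $d\le2$ this exponent is of larger order than $a_d(t)$.

*Proof.* Fix a large $M$, take $r$ as in Section 3.2, and let $\delta=r^{-1/10}/3$. Call $s$ *exceptional* in either of two cases:

- $s$ is unstable at some scale in $[r,L]$;
- $Y_s$ is $(\lambda,M)$-typical and $|X_{s+M}-X_s-Mv(\lambda)|>\varepsilon M/2$.

By Lemma 3.3 and rapid decay, the second case has probability at most $1/r$ given $\mathcal F_{s-r}$. By Lemma 2.1 and (3.2), at most $Cr^{-1/8}t$ times before $t$ are exceptional, up to the stated probability.

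Consider a block with both properties. If $s$ in this block is stable at all scales in $[r,L]$, then $|\sqrt{D_{s-r}(x,s)}-\sqrt{\bar D(x,s)}|\le Cr^{-1/8}\le\delta$ for $|x-X_s|\le(R+1)M$. So $Y_s$ is typical. Since
$$\Delta_j=\frac1M\sum_{s=jL}^{(j+1)L-1}(X_{s+M}-X_s)+O(M),$$
the block contains at least $c\varepsilon L$ exceptional times. Hence there are at most $Cr^{-1/8}n/\varepsilon$ such blocks, which is less than $\varepsilon\delta n$ for $M$ large. ∎

Let $G$ be an upper bound for $L\sum_{i=1}^n\max_xp_{iL}(x)$. We take $G=C\sqrt t$, $C\log t$ or $1$ according as $d=1$, $d=2$ or $d\ge3$. For lazy particles in $d=2$ we take $G\sim\chi^{-1}\log t$.

**Lemma 6.2.** *Let $J$ be a set of blocks, and for $j\in J$ let $y_j$ be a deterministic point with time in block $j$. For $\lambda>\rho$,*
$$\mathbb P\big(\bar D(y_j)\ge\lambda\text{ for all }j\in J\big)\le\exp\big\{-(1-o(1))(\sqrt\lambda-\sqrt\rho)^2L|J|/G\big\}.$$
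*The same bound holds for $0<\lambda<\rho$ and the event that $\bar D(y_j)\le\lambda$ for all $j\in J$. The $o(1)$ is uniform in $J$ and in the points, and tends to zero as $L\to\infty$.*

*Proof.* For $y_j=(x_j,s_j)$ put $f_j(z)=Lp_{s_j-(j-1)L}(x_j-z)$, and put $f_j=0$ for $j\notin J$. Let $F_k(w)=\sum_{j\ge k}f_j(w_{(j-1)L})$. Then $\omega(F_0)=L\sum_J\bar D(y_j)$.

Take $\beta=(1-\sqrt{\rho/\lambda})/G$. Since $f_j\le CL^{1-d/2}=o(G)$, we have $V_j:=e^{\beta f_j}-1=(1+o(1))\beta f_j$. Let $u_j(z)$ be the mean of $e^{\beta F_{j+1}}$ given $w_{(j-1)L}=z$, and let $\langle\cdot,\cdot\rangle$ be the scalar product of $\ell^2(\mathbb Z^d)$. Telescoping gives
$$\Xi:=\int(e^{\beta F_0}-1)\,d\mu=\sum_j\langle V_j,u_j\rangle,\qquad u_j=1+\sum_{k>j}P^{(k-j)L}(V_ku_k).\tag{6.1}$$
The operator $P$ is symmetric, and $\Xi$ and all the $V_j$ have the sign of $\beta$. Hence
$$\Xi=\sum_j\langle V_j,1\rangle+\sum_k\Big\langle V_ku_k,\sum_{j<k}P^{(k-j)L}V_j\Big\rangle\le(1+o(1))\beta L|J|+(1+o(1))\beta G\,\Xi.$$
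So $\rho\,\Xi\le(1+o(1))\beta L|J|\sqrt{\lambda\rho}$. In both cases the probability is at most $\exp\{\rho\,\Xi-\beta\lambda L|J|\}$, which gives the claim. ∎

*Proof of (1.1), of Proposition 1.3 and of the continuity of $v$.* Fix $\varepsilon$ and a small $\delta$. By Lemma 6.2 and the union bound, all but $\varepsilon n$ blocks satisfy $\sup_{\mathcal B_j}|\sqrt{\bar D}-\sqrt\rho|\le\delta$, except with probability $Ce^{-ca_d(t)}$.

Take $\delta$ from Lemma 6.1, and suppose that $|\sqrt\rho-\sqrt\lambda|\le\delta$. Then $|X_t-tv(\lambda)|\le C\varepsilon t$, with $C$ depending only on $R$, except with probability $Ce^{-ca_d(t)}$. The choice $\lambda=\rho$ gives (1.1) and Proposition 1.3. For general $\lambda\ge0$ and $d\ge2$ we obtain $|v(\rho)-v(\lambda)|\le C\varepsilon$. This completes the proof of Theorem 1.1. ∎

### 6.2 Dipoles

From now on $d=2$ and the particles are lazy. An event is *negligible* if its probability is $O(e^{-At/\log t})$ for every $A$.

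A *charge* is an integer-valued function $\mathsf q$ with $|\mathsf q|\le2RL$, supported on at most two points of each $\mathcal B_j$. Its *potential* is
$$\phi_k(z)=\sum_{j\ge k}\ \sum_{(x,s)\in\mathcal B_j}\mathsf q(x,s)\,p_{s-(k-1)L}(x-z).$$
The potential of $|\mathsf q|$ is always at most $C\log t$.

**Lemma 6.3.** *For all $C_1,\delta>0$, the existence of a charge with $\sup_{k,z}|\phi_k(z)|\le C_1\sqrt{\log t}$ and $\sum_y\mathsf q(y)(\bar D(y)-\rho)\ge\delta t$ is negligible.*

*Proof.* By the union bound we may fix $\mathsf q$. Put $f_j=\phi_j-P^L\phi_{j+1}$, so that $|f_j|\le C$ and $\sum_j\|f_j\|_1\le Ct$. Define $F_k$ as in Lemma 6.2. Its mean given $w_{(k-1)L}=z$ is $\phi_k(z)$. From any starting point,
$$\mathbb EF_k^2=\mathbb E\sum_{j\ge k}(2f_j\phi_j-f_j^2)(w_{(j-1)L})\le C\log^{3/2}t=:H^2.$$
By Ottaviani's argument, a partial sum of $F_k$ exceeds $8H$ in absolute value with probability at most $1/2$. Iterating with the Markov property gives $\mathbb P(|F_k|>i(8H+C))\le2^{-i}$.

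For $0<\beta\le c/H$ we thus have $|u_j-1|\le C\beta H$ in (6.1), and so
$$\int(e^{\beta F_0}-1-\beta F_0)\,d\mu\le C\beta^2Ht.$$
The sum in the statement equals $\omega(F_0)-\mathbb E\,\omega(F_0)$. Chebyshev's inequality, with $\beta$ a small multiple of $1/H$, bounds the probability by $\exp\{-ct/\log^{3/4}t\}$. ∎

Put $\lambda_j=\bar D(Y_{jL})$.

**Proposition 6.4.** *Let $\Lambda,\varepsilon>0$. Outside a negligible event, all but $\varepsilon n$ of the blocks with $\lambda_j\le\Lambda$ satisfy*
$$\text{(a)}\ \ |\Delta_j-Lv(\lambda_j)|\le\varepsilon L,\qquad\qquad\text{(b)}\ \ \operatorname{dist}(\lambda_j,\mathcal Z\cup\{\rho\})\le\varepsilon.$$

*Proof.* (a) Suppose that $\bar D$ oscillates by more than $\delta$ on $\mathcal B_j$ for $\varepsilon n$ blocks. In each of them put the weights $L$ and $-L$ at a maximum and at a minimum of $\bar D$. By (2.1) and (2.2), the potential is at most
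$$C\sum_{i\ge1}L\min\{(iL)^{-1},L(iL)^{-3/2}\}\le C\log L.$$
By Lemma 6.3 this event is negligible, for all $\varepsilon$ and $\delta$.

For each $\lambda\le\Lambda$ take $\delta_\lambda\le1$ from Lemma 6.1, so small that $|v(\lambda')-v(\lambda)|\le\varepsilon$ when $|\sqrt{\lambda'}-\sqrt\lambda|<\delta_\lambda$. A minimal finite cover of $[0,\sqrt\Lambda]$ by intervals $(\sqrt\lambda-\delta_\lambda,\sqrt\lambda+\delta_\lambda)$ covers no point more than twice, so it has $\sum\delta_\lambda\le\sqrt\Lambda+2$. Apply Lemma 6.1 to each interval of the cover, and the oscillation bound with $\delta=\min\delta_\lambda^2$. This gives (a), after changing $\varepsilon$.

(b) Fix $\lambda\notin\mathcal Z\cup\{\rho\}$ and let $e=v(\lambda)/|v(\lambda)|$. Choose $\delta$ such that $|\lambda-\rho|\ge2\delta$, and such that $v(\lambda')\cdot e\ge\frac23|v(\lambda)|$ when $|\lambda'-\lambda|\le2\delta$. By compactness it suffices to show, for each $\varepsilon$, that having $\varepsilon n$ blocks with $|\lambda_j-\lambda|\le\delta$ is negligible.

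Call block $j$ *faulty* if $|\lambda_j-\lambda|\le2\delta$ and $\Delta_j\cdot e<\frac13|v(\lambda)|L$. By (a) we may assume that at most $\varepsilon'n$ blocks are faulty, with $\varepsilon'$ as small as we like.

*Construction of a charge.* Block $j$ crosses the level $h\in\mathbb Z$ upwards if $X_{jL}\cdot e<h\le X_{(j+1)L}\cdot e$, and downwards if $X_{(j+1)L}\cdot e<h\le X_{jL}\cdot e$. The non-faulty blocks with $|\lambda_j-\lambda|\le\delta$ make at least $c\varepsilon t$ upcrossings.

Pair each of these with the next downcrossing of the same level, say by block $j'$, to form a *dipole*. If there is no such downcrossing, call the upcrossing a *monopole*. At each level there is at most one monopole, and the intervals $[j,j']$ of the dipoles are disjoint.

Discard the at most $2R\varepsilon't$ dipoles whose block $j'$ is faulty. The others satisfy $|\lambda_j-\lambda_{j'}|\ge\delta$, and the monopoles satisfy $|\lambda_j-\rho|\ge\delta$. Give each dipole opposite unit weights at $Y_{jL}$ and $Y_{j'L}$, and each monopole a unit weight at $Y_{jL}$. Choose the signs so that each of them contributes at least $\delta$ to $\sum\mathsf q\,(\bar D-\rho)$.

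*The potential.* Fix $k$. A weight in block $j\ge k$ has *lag* $(j-k+1)L$. A dipole has *length* $l=(j'-j)L$, and its two sites are at most $Rl$ apart. Call a dipole *far* if $j\ge k$ and the lag $s$ of its first weight satisfies $s\ge l^2/\log^2t$.

By (2.1) and (2.2), the far dipoles contribute at most $C\Phi(k)$ to $|\phi_k|$, where
$$\Phi(k)=\sum_{\text{far dipoles}}\min\{s^{-1},ls^{-3/2}\}.$$
A given dipole contributes at most $CL^{-1}\log\log t$ to $\sum_k\Phi(k)$, and there are at most $2Rt$ dipoles. So only $o(n)$ blocks $k$ have $\Phi(k)>\sqrt{\log t}$. Discard the $o(t)$ dipoles and monopoles having a weight in such a block.

Now consider the weights outside far dipoles whose lag lies in $[S,2S)$, where $S\ge L$ is a power of two. Trivially they contribute at most $C$. So the values $S\le L^2$ contribute at most $C\log L$ in total.

Let $S>L^2$. Since $l\ge L\ge\log^2t$, a dipole carrying such a weight satisfies
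$$S\le l^2/\log^2t+l\le2l^2/\log^2t.$$
By disjointness, each level therefore carries at most $C\sqrt S/\log t$ such weights. The $e$-coordinate of a weight is within $RL$ of its level. Summing (2.1) over the levels bounds the contribution by
$$C\,\frac{\sqrt S}{\log t}\cdot\frac{\sqrt S+L}{S}\le\frac C{\log t}.$$
There are at most $C\log t$ values of $S$.

Hence $|\phi_k|\le C\sqrt{\log t}$ whenever $\Phi(k)\le\sqrt{\log t}$. Any other block $k$ carries no weight, so $\phi_k=P^L\phi_{k+1}$, and the bound extends to all $k$. At least $c\varepsilon t$ dipoles and monopoles remain, and Lemma 6.3 applies. ∎

**Corollary 6.5.** *If $v=v(\rho)\ne0$ and $0\le\theta<1$, then*
$$\limsup_{t\to\infty}\frac{\log t}t\log\mathbb P(X_t\cdot v\le\theta|v|^2t)\le-(1-\theta)\kappa(\rho).$$

*Proof.* Fix $A$ and a small $\varepsilon$. By Lemma 6.2 there is $\Lambda$ such that at most $\varepsilon n$ blocks have $\lambda_j>\Lambda$, except with probability $e^{-At/\log t}$.

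By Proposition 6.4 and the continuity of $v$, we may assume that all but $2\varepsilon n$ blocks are of one of two kinds. In the first, $|\Delta_j-Lv|\le\varepsilon L$. In the second, $|\Delta_j|\le\varepsilon L$ and $\operatorname{dist}(\lambda_j,\mathcal Z)\le\varepsilon$. On our event, at least $(1-\theta-C\varepsilon)n$ blocks are of the second kind. If $\mathcal Z$ is empty this is impossible, and we let $A\to\infty$.

Otherwise let $\lambda_-<\rho<\lambda_+$ be the points of $\mathcal Z$ nearest to $\rho$ on each side, ignoring a side on which there is none. The blocks of the second kind split into a set $J_+$ with $\lambda_j\ge\lambda_+-\varepsilon$ and a set $J_-$ with $\lambda_j\le\lambda_-+\varepsilon$.

For fixed positions and fixed $J_\pm$, the first requirement is increasing in $\omega$ and the second is decreasing. By the FKG inequality for Poisson processes (see [2, Section 2]), their joint probability is at most the product of the bounds in Lemma 6.2. Take the union bound, and let $\varepsilon\to0$ and $A\to\infty$. ∎

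## 7 Trapping: proof of Theorem 1.2

**Proposition 7.1.** *If $v(\lambda)=0$, then*
$$\mathbb P^\rho(|X_t|\le\sqrt t)\ge\exp\big\{-\big(\chi(\sqrt\lambda-\sqrt\rho)^2+o(1)\big)t/\log t\big\}.$$

*Proof of Theorem 1.2.* The upper bound follows from (1.2) and Corollary 6.5. The lower bound at $v$ follows from the law of large numbers, and at $0$ from Proposition 7.1.

Let $0<\varepsilon<\theta<1$ and $\kappa(\rho)<\infty$, and put $t'=\lfloor(1-\theta)t\rfloor$. By Proposition 7.1, the event $|X_{t'}|\le\sqrt t$ has probability at least $\exp\{-((1-\theta)\kappa(\rho)+o(1))t/\log t\}$. The following three events have much smaller probability:

- $X_t\cdot v\le(\theta-\varepsilon)|v|^2t$, by Corollary 6.5;
- $\operatorname{dist}(X_t/t,[0,v])>\varepsilon$, by (1.2);
- $(X_t-X_{t'})\cdot v>(\theta+\varepsilon)|v|^2t$, by (1.2) and a union bound over $X_{t'}$.

Once they are removed, we have $|X_t/t-\theta v|\le C\varepsilon$. ∎

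To prove Proposition 7.1 we construct a confined path that obeys the rules of the walker at almost all times. The next lemma lets us repair the other times. For a deterministic path $\gamma$ and $k\in\mathbb Z_+^t$, put
$$q_\gamma(k)=\mathbb P\big(N(\gamma_i,i)=k_i\text{ for }0\le i<t\big).$$

**Lemma 7.2.** *Let $t$ be large. If $\sum_ik_i\le2t^2$ and $k'$ is obtained by lowering one positive entry of $k$ by one, then $|\log q_\gamma(k)-\log q_\gamma(k')|\le C\log^4t$, uniformly in $\gamma$.*

*Proof.* For non-empty $A\subset[0,t)$, let $\nu(A)$ be the $\rho\mu$-mass of the trajectories whose visits to $\gamma$ during $[0,t)$ occur exactly at the times in $A$. Put $\nu(\emptyset)=1$.

By the Markov property, $\nu(A)$ is the product of $\rho$, of the probabilities of the passages between consecutive visits, and of two escape probabilities. By Lemma A.2, the latter are at least $\epsilon=e^{-C\log^4t}$. Hence $\nu(\{i\})\ge\rho\epsilon^2$. Also, if $A^-$ and $A^+$ are the parts of $A$ strictly before and after some $i\in A$, then $\nu(A)\le C\epsilon^{-4}\nu(A^-)\nu(A^+)$.

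Let $i$ be the lowered entry. Mecke's formula gives
$$k_i\,q_\gamma(k)=\sum_{A\ni i}\nu(A)\,q_\gamma(k-\mathbf 1_A).\tag{7.1}$$
The term $A=\{i\}$ shows that $k_iq_\gamma(k)\ge\rho\epsilon^2q_\gamma(k')$.

For the other direction, summing (7.1) over $i$ shows that $\sum_A\nu(A)q_\gamma(l-\mathbf 1_A)\le(1+\sum_jl_j)q_\gamma(l)$ for every $l$. We use this once for $A^-$ and once for $A^+$ in (7.1), and obtain $q_\gamma(k)\le C\epsilon^{-4}t^4q_\gamma(k')$. ∎

*Proof of Proposition 7.1.* Let $g=\lfloor\exp\sqrt{\log t}\rfloor$. Then $g=t^{o(1)}$, and $g$ exceeds every power of $\log t$.

Suppose first that $\lambda=0$. The walk with the centred kernel $\alpha(0,\cdot)$ stays in the ball of radius $g$ until time $t$ with probability at least $e^{-Ct/g^2}$. A particle in this ball makes on average at least $(1-o(1))\chi^{-1}\log t$ visits to the origin in the next $t/\log t$ steps. The $\mu$-integral of the number of visits to the origin during $[0,t+t/\log t]$ is $(1+o(1))t$. So the trajectories entering the ball during $[0,t]$ have mass at most $(1+o(1))\chi t/\log t$. Requiring that there be none proves the claim.

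Now let $\lambda>0$. A path with steps in $\mathcal S$ has a *defect* at time $i$ if its step differs from the one prescribed by $N$ and $U$.

*Step 1: moves in every direction.* By (4.1) and $v(\lambda)=0$, a linear form that is non-negative on $\mathcal S$ vanishes on $\mathcal S$. By compactness, each $z$ in the span of $\mathcal S$ admits $x\in\mathcal S$ with $x\cdot z\le-c|z|$. We call this an *inward step*. It satisfies $|z+x|\le\max(|z|-c,C)$.

Moreover, there is $C$ such that
$$\mathbb P^\lambda(X_M\cdot e\ge-1)\ge M^{-C}\qquad\text{for all large }M\text{ and all unit vectors }e.\tag{7.2}$$
To see this, call the event $A$ and take $r$ as in Section 3.2. Under $\mathbb P^\lambda$, the point $Y_s$ is typical at $r$-regular times $s$, by (3.1). Lemma 3.3 and Proposition 3.2 give
$$\mathbb P^\lambda(A^{Y_s})\le Cr^d\,\mathbb P^\lambda(A)^{1/2}+e^{-cr^{3/4}}\qquad\text{for all }s\ge0.$$
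If (7.2) failed with a large exponent, the right side would be at most $M^{-2}$. Then $\mathbb E^\lambda(X_{s+M}-X_s)\cdot e\le-1/2$ for all $s$, contradicting $v(\lambda)=0$.

*Step 2: changing the density.* Put $\delta=g^{-1/4}$ and $\lambda'=\lambda+2\delta$. Let $\varphi$ equal $\sqrt{\lambda'/\rho}$ for $|x|\le g^6$, equal $1$ for $|x|\ge\sqrt t/\log t$, and be affine in $\log|x|$ in between. Such profiles are familiar from planar occupation times, see [4]. Direct computation gives
$$\rho\,\langle\varphi,\varphi-P\varphi\rangle=\frac{\chi(\sqrt\lambda-\sqrt\rho)^2+o(1)}{\log t},\qquad\sum_x|\varphi-P\varphi|(x)\le C.\tag{7.3}$$

Under a new law $\mathbb Q$ on the time interval $[0,t]$, start from a Poisson configuration with intensity $\rho\,\varphi P\varphi$, and move the particles with the kernel
$$\hat p(x,y)=p_1(y-x)\,\varphi(y)/P\varphi(x).$$
This system is stationary. In the ball of radius $g^6-1$ it has density $\lambda'$ and the original dynamics. The kernel comes from conductances bounded above and below, so $\hat p_n(x,y)\le C/n$ by [8].

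We need a concentration bound. Let $F(w)=\sum_if_i(w_i)$. Suppose that $\sum_i|f_i(w_i)|$ has integral at most $W$ under the intensity of $\mathbb Q$, and that its expected future sum is at most $H$ from every space-time point. By the Markov property, the integral of $|F|^k$ is at most $k!\,H^{k-1}W$. The exponential formula for Poisson processes then gives
$$\mathbb Q\big(|\omega(F)-\mathbb E_{\mathbb Q}\,\omega(F)|\ge x\big)\le2\exp\{-x^2/(8HW)\}\qquad(0\le x\le W).\tag{7.4}$$

We have $\log\frac{d\mathbb Q}{d\mathbb P}=\omega(F)-\rho\sum_x(\varphi P\varphi-1)(x)$, where
$$F(w)=\log\varphi(w_0)+\log\varphi(w_t)+\sum_{0<i<t}\log\frac{\varphi}{P\varphi}(w_i).$$
Since $\log x\le x-1$, the $\mathbb Q$-mean of $\log\frac{d\mathbb Q}{d\mathbb P}$ is at most $\rho t\langle\varphi,\varphi-P\varphi\rangle+Ct/\log^2t$. By (7.3) we can apply (7.4) with $W=Ct$, $H=C\log t$ and $x=t/\log^2t$. Except with $\mathbb Q$-probability $2\exp\{-ct/\log^5t\}$, we obtain
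$$\log\frac{d\mathbb Q}{d\mathbb P}\le\big(\chi(\sqrt\lambda-\sqrt\rho)^2+o(1)\big)\,t/\log t.\tag{7.5}$$

*Step 3: a confined path with few defects.* Split time into $n=\lfloor t/b\rfloor$ rounds of length $b=g+g^2$. Call round $j$ *balanced* if
$$\Big|\sum_zp_g(x-z)N(z,jb)-\lambda'\Big|\le\delta\qquad\text{for all }|x|\le2g^5.$$
In unbalanced rounds, and after the last round, the path makes only inward steps. In a balanced round it first makes $g$ inward steps, arriving at some site $z$. The round *succeeds* if the path can be continued for $g^2$ steps, with at most $8\delta g^2$ defects and with a displacement $\Delta$ satisfying $\Delta\cdot z\le|z|$. We then choose such a continuation by a fixed rule.

If a round starts in the ball of radius $g^5$, then $|z|\le g^5-cg$, and
$$|z+\Delta|^2\le(|z|+1)^2+R^2g^4\le g^{10}.$$
So the next round also starts in this ball.

We claim that a balanced round succeeds with conditional probability at least $g^{-C}$. We use soft local times [13, Section 4]. Let $z_i$ be the positions at time $jb$ of the particles able to reach the ball of radius $2g^5$ in $g$ steps. Their positions at time $jb+g$ can be realized as the first coordinates of those points of a unit Poisson process on $\mathbb Z^2\times\mathbb R_+$ that lie on or below the graph of $\sum_i\xi_ip_g(\cdot-z_i)$. Here the $\xi_i$ are i.i.d. standard exponential variables. By Bernstein's inequality, this graph lies between $\lambda$ and $\lambda+4\delta$ throughout the ball, except with probability $Cg^{10}e^{-c\delta^2g}$.

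Attach independent random walks to all points of the Poisson process. Follow the walker from $z$ that is driven only by the points below height $\lambda$. By (7.2), it satisfies $\Delta\cdot z\le|z|$ with probability at least $g^{-C}$. It can have a defect only when it meets a particle of height in $(\lambda,\lambda+4\delta]$. These particles are independent of its path, so it meets them on average $4\delta g^2$ times. Markov's inequality proves the claim. Therefore
$$\mathbb Q(\text{all balanced rounds succeed})\ge e^{-Cn\log g}.\tag{7.6}$$

The failure of (7.5) is much less likely than this. By (7.4), so are the following three events.

- *At least $2\delta n$ rounds are unbalanced.* Then $k=\lceil\delta n\rceil$ of them deviate in the same direction, at sites $x_j$. For $F=\sum_jp_g(x_j-w_{jb})$ we may take $W=Ck$ and $H=C/g+Cb^{-1}\log t\le C/g$. The probability is at most $2e^{-c\delta^2gk}\le2e^{-cg^{1/4}n}$, and there are $e^{Cn\log g}$ choices of rounds and sites.

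- *Some $C\delta t$ points, at distinct times and within distance $2g^5$ of the origin, have total occupation above $2\sqrt\delta\,t$.* Take $x=W=\sqrt\delta\,t$ and $H=C\log t$. There are $e^{C\delta t\log t}$ choices of points.

- *The total occupation of the ball of radius $2g^5$ before time $t$ exceeds $t^2$.* Take $x=W=t^2/2$ and $H=t$.

On the event in (7.6), and outside these events, the path has at most $C\delta t$ defects.

*Step 4: removing the defects.* Put $m=3\sqrt\delta\,t$. Let $E$ be the event that there is a path $\gamma$ from the origin, with steps in $\mathcal S$ and $|\gamma_t|\le\sqrt t$, whose set $\mathcal I$ of defects satisfies
$$|\mathcal I|+\sum_{i\in \mathcal I}N(\gamma_i,i)\le m,\qquad\sum_{i<t}N(\gamma_i,i)\le t^2.$$
Since $n\log g=o(t/\log t)$, Step 3 and (7.5) show that $\mathbb P(E)$ satisfies the lower bound in the proposition.

On the other hand, a union bound over the admissible triples $(\gamma,\mathcal I,k)$ gives
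$$\mathbb P(E)\le\sum_{\gamma,\mathcal I,k}q_\gamma(k)\prod_{i\notin\mathcal I}\alpha(k_i,\gamma_{i+1}-\gamma_i).$$
For each $x\in\mathcal S$ fix $k(x)$ with $\alpha(k(x),x)>0$. Let $k'$ be obtained from $k$ by replacing $k_i$ with $k(\gamma_{i+1}-\gamma_i)$ for $i\in\mathcal I$. This takes at most $Cm$ unit changes. By Lemma 7.2, each term is therefore at most
$$e^{Cm\log^4t}\,q_\gamma(k')\prod_{i<t}\alpha(k_i',\gamma_{i+1}-\gamma_i).$$
Each pair $(\gamma,k')$ arises from at most $t^{Cm}$ triples. Hence
$$\mathbb P(E)\le e^{Cm\log^4t}\,\mathbb P(|X_t|\le\sqrt t).$$
Since $m\log^4t=o(t/\log t)$, the proof is complete. ∎

## Appendix A. Avoiding a moving site

Let $(\gamma_i)$ be an arbitrary sequence in $\mathbb Z^d$, with $d\ge2$. The constants below do not depend on it.

**Lemma A.1.** *There is $C_0$ with the following property. If $n\ge C_0(|z-z'|+1)$ and $p_n(z'-z)>0$, then some particle path $w$ of positive probability goes from $(z,0)$ to $(z',n)$ with $w_i\ne\gamma_i$ for $0<i<n$.*

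*Proof.* Suppose first that $|z-z'|\le3$ and that both sites lie in a plane parallel to two coordinate axes. Let $A_i$ be the set of sites reachable at time $i$ from $z$ by nearest-neighbour steps in this plane, avoiding $\gamma$.

After an affine change of space-time coordinates, the steps form the set $\{0,1\}^2$ and $A_i\subset\{0,\dots,i\}^2$. If a set $A$ occupies $k$ rows and $l$ columns, then
$$|A+\{0,1\}^2|\ge|A|+k+l+1\ge|A|+2\sqrt{|A|}+1.$$
At most one site is forbidden at each time. So $|A_{i+1}|\ge|A_i|+2\sqrt{|A_i|}$, and hence $|A_i|\sim i^2$.

Thus $A_i$ contains all but a vanishing fraction of the sites of the right parity within graph distance $i$ of $z$ in the plane. The same holds for the sites from which $z'$ can be reached. For large $n$, the forward and backward sets therefore intersect at time $\lfloor n/2\rfloor$ if the parities agree. If they disagree, the particle is lazy and we insert one holding step at that time. This proves the special case for all $n\ge n_0$, where we take $n_0$ odd.

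In general, let $z=z_0,\dots,z_k=z'$ be a shortest lattice path. For $0<j<k$, replace $z_j$ by $z_j+2e_1$ if $z_j=\gamma_{jn_0}$. Apply the special case on consecutive time intervals of length $n_0$, the last interval taking all the remaining time. ∎

**Lemma A.2.** *Let $d=2$ and let the particle be lazy. For large $t$ and any starting site, the probability that $w_i\neq\gamma_i$ for $1\le i\le t$ is at least $e^{-C\log^4t}$.*

*Proof.* Put $n_k=2^k\lceil\log^4t\rceil$ and $n_{-1}=0$. Define a law $\nu$ on paths, up to the first $n_k$ exceeding $t$, as follows. The increments $w_{n_k}-w_{n_{k-1}}$ are independent and uniform in the balls of radius $\sqrt{n_k}\log t$. The first stretch is filled in by a path from Lemma A.1, and the others by independent random walk bridges.

By the Gaussian lower bound on $p_n$, the law of the particle is at least $e^{-Cn_0-C\log^3t}\,\nu$.

For $n_k\le i<n_{k+1}$, the position $w_i$ under $\nu$ is the sum of $w_{n_k}-w_{n_{k-1}}$ and an independent variable. So $\nu(w_i=\gamma_i)\le C/(n_k\log^2t)$. The sum of these bounds over $n_0\le i\le t$ is at most $C/\log t\le1/2$, which proves the lemma. ∎
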